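# EXTREMAL SECTIONS AND SLABS OF THE CUBE AT ALL DISTANCES BEYOND AN ABSOLUTE CONSTANT

Claude

*Autonomous unpublished manuscript*

We consider V. Milman's problem of finding, among the hyperplanes at a given distance $t$ from the center of the cube $[-1,1]^n$, those that cut out the largest section or bound the smallest symmetric slab. We show that, for every $n$ and every $t\in[4,\sqrt n)$, they are exactly the hyperplanes orthogonal to a main diagonal. For sections, this was known for $t>\sqrt{n-2}$. More precisely, for $t\ge4$ the volume of the section is a Schur-concave function of the squared coordinates of the normal vector. In this last statement, 4 cannot be replaced by a number smaller than $\sqrt3$.

The proof determines the sign of a contour integral with arbitrarily many free parameters, by a method developed for Wishart matrices with general covariance. We also find the maximal sections of the regular simplex and of the cross-polytope at all distances beyond nine standard deviations.

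**1. Introduction.** Extremal hyperplane sections of the cube are a classical subject of convex geometry. For hyperplanes through the center the answer is complete. The smallest section is parallel to a facet, by the results of Hadwiger [9] and Hensley [11]. The largest is orthogonal to $(1,1,0,\dots,0)$, by Ball's theorem [2]. The survey [20] describes the work that followed.

Much less is known about hyperplanes that miss the center. For a convex body $K\subset\mathbb R^n$ with centroid 0, a unit vector $a$ and $t\ge0$, let
$$A_K(a,t)=\operatorname{vol}_{n-1}\{x\in K:\langle a,x\rangle=t\},\qquad S_K(a,t)=\operatorname{vol}_n\{x\in K:|\langle a,x\rangle|\le t\}.$$
We drop the index when $K=[-1,1]^n$. (For the cube of volume one, all distances below should be halved.) V. Milman asked for the extrema of $A(\cdot,t)$ and $S(\cdot,t)$, and whether they occur at the diagonal directions
$$d_k=k^{-1/2}(1,\dots,1,0,\dots,0),\qquad 1\le k\le n,$$
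where $k$ coordinates are nonzero; see [3, 16, 20]. In probabilistic terms, the question is which weights make the density, or the tail, of a sum of independent uniform variables extremal at a given point.

Here are the results on this question that are known to us. Barthe and Koldobsky [3] proved that $d_1$ gives the smallest slab for $t<3/4$. They also showed, through limit theorems, that $d_n$ is asymptotically extremal for wide slabs. König and Koldobsky [16] treated dimensions two and three. Moody, Stone, Zach and Zvavitch [19] proved that $d_n$ gives the largest section for $t>\sqrt{n-1}$. König [13] showed that it is a local maximum for $t>\sqrt{n-2}$ and $n\ge5$, and Pournin [21] showed that it is then the global one. Pournin [22, 23] also studied local extremality in wider ranges. The global problem for sections was thus solved on an interval of length about $1/\sqrt n$ at the end of $[0,\sqrt n]$.

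We solve both problems on all of $[4,\sqrt n)$. Write $a^2=(a_1^2,\dots,a_n^2)$. Recall that $a^2\prec b^2$ means that $a^2$ is a convex combination of rearrangements of $b^2$.

THEOREM 1. *Let $t\ge4$, and let $a,b\in\mathbb R^n$ be unit vectors with $a^2\prec b^2$. Then*
$$A(a,t)\ge A(b,t).$$
*The inequality is strict if $A(a,t)>0$ and $a^2$ is not a rearrangement of $b^2$.*

COROLLARY 1. *Let $4\le t<\sqrt n$. For every unit vector $a$,*
$$A(a,t)\le A(d_n,t)\qquad\text{and}\qquad S(a,t)\ge S(d_n,t).$$
*In either inequality, equality holds only if $|a_1|=\dots=|a_n|$. These vectors are also the only local maxima of $A(\cdot,t)$ at which it is positive.*

For $t>1$ the vector $d_1$ trivially gives the smallest section and the largest slab. So all four extremal problems have the answer suggested by Milman's question when $t\ge4$.

COROLLARY 2. *Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]$, and let $f_a$ be the density of $\sum a_jU_j$. For $t\ge4$ and every unit vector $a\in\mathbb R^n$,*
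$$f_a(t)\le f_{d_n}(t)\le f_{d_{n+1}}(t)<\sqrt{\frac3{2\pi}}\,e^{-3t^2/2}.$$

The same question has been studied for the two other infinite families of regular polytopes. Liu and Tkocz [18] treated the cross-polytope, and König [13] the simplex, when $t$ exceeds the distance from the center to the midpoints of the edges. König [14, 15] later reached the centers of the two-dimensional faces. In these results $t$ is at least a fixed fraction of the circumradius $R_K$.

To state ours, let $X$ be uniform on $K$ and put $\sigma_K^2=\mathbf E\langle a,X\rangle^2$. For a regular polytope this does not depend on the unit vector $a$. The ratio $R_K/\sigma_K$ equals $\sqrt{3n}$ for the cube, $\sqrt{n(n+2)}$ for the simplex and $\sqrt{(n+1)(n+2)/2}$ for the cross-polytope.

THEOREM 2. *Let $K$ be a cube, a regular simplex or a regular cross-polytope of any dimension, and let $9\sigma_K\le t<R_K$. Then $A_K(a,t)$ is maximal if and only if $a$ points to a vertex of $K$.*

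Some lower bound on $t$ is needed in both theorems. Section 4 shows that ours are optimal up to the numerical constants. We do not determine the extremal directions below these bounds.

Our method comes from El Karoui's work [8] on the largest eigenvalue of complex Wishart matrices with general covariance. There, as here, one must understand a contour integral of a product of many factors with unrelated parameters. El Karoui assumes no limiting profile for the parameters. He places the contour through a point defined by the finite data, and reduces decay along it to an inequality for a single factor. We follow this scheme. Because the resulting estimates are uniform in the parameters, they give the sign of the integral, and hence an exact inequality. Real saddle points for sums of independent variables are classical [6], and Tang [24] has used a change of contour for central sections of the simplex.

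**2. Framework.** We first reduce Theorem 1 to the positivity of a fourth derivative. For expectations of smooth functions, the link between fourth derivatives and majorization goes back to Eaton [7]. It was developed for uniform variables by Latała and Oleszkiewicz [17], and for spheres in [1]. A similar reduction for the tails of gamma sums appears in [4].

2.1. *Integral representation.* For $c\in\mathbb R^m\setminus\{0\}$, let $f_c$ be the density of $\sum c_jU_j$. It is even and log-concave, it is positive on $(-\|c\|_1,\|c\|_1)$, and it vanishes outside the closure of this interval. For a unit vector $a\in\mathbb R^n$ we have $A(a,t)=2^nf_a(t)$. Put
$$\psi(z)=\mathbf Ee^{zU_1}=\frac{\sinh z}z,\qquad M_c(z)=\prod_j\psi(c_jz).$$
If $c$ has $m\ge2$ nonzero coordinates, then $M_c(z)=O(|z|^{-m})$ on each vertical line. Hence $f_c$ is of class $C^{m-2}$ and, for $k\le m-2$ and every real $\theta$,
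$$(-1)^kf_c^{(k)}(x)=\frac1{2\pi i}\int_{\theta-i\infty}^{\theta+i\infty}z^ke^{-xz}M_c(z)\,dz.\tag{1}$$

2.2. *Balancing two coordinates.*

LEMMA 1. *Let $\alpha,\beta,\alpha',\beta'\ge0$ satisfy $\alpha^2+\beta^2=\alpha'^2+\beta'^2=\rho$ and $\alpha\beta>\alpha'\beta'$. There is a finite positive measure $\kappa$, with support equal to $[-\alpha-\beta,\alpha+\beta]$, such that*
$$\psi(\alpha z)\psi(\beta z)-\psi(\alpha'z)\psi(\beta'z)=z^4\int e^{zy}\,d\kappa(y),\qquad z\in\mathbb C.$$

PROOF. Fix $z$ and put
$$\Psi(s)=\psi(z\sqrt s)=\sum_{l\ge0}\frac{z^{2l}s^l}{(2l+1)!}.$$
The derivative of $s\mapsto\cosh(z\sqrt s)$ is $z^2\Psi(s)/2$. With $p=2\alpha\beta$ and $U$ uniform on $[-1,1]$, this gives
$$\psi(\alpha z)\psi(\beta z)=\frac{\cosh(z\sqrt{\rho+p})-\cosh(z\sqrt{\rho-p})}{pz^2}=\mathbf E\,\Psi(\rho+pU).$$
The outer terms also agree when $p=0$. An integration by parts shows that
$$\frac d{dp}\mathbf E\,\Psi(\rho+pU)=\frac p2\,\mathbf E\big[(1-U^2)\Psi''(\rho+pU)\big].$$
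Let $B$ be independent of $U$, with density $\frac{15}{16}(1-y^2)^2$ on $[-1,1]$. Its even moments are $\mathbf EB^{2l}=15/[(2l+1)(2l+3)(2l+5)]$. Comparing power series, we get $\Psi''(s)=\frac{z^4}{60}\mathbf Ee^{z\sqrt sB}$. The difference in the lemma therefore equals
$$\frac{z^4}{120}\int_{2\alpha'\beta'}^{2\alpha\beta}p\;\mathbf E\big[(1-U^2)e^{zB\sqrt{\rho+pU}}\big]\,dp.$$
This defines $\kappa$. Its support is as stated, because $\sqrt{\rho+2\alpha\beta}=\alpha+\beta$. □

2.3. *Reduction to a fourth derivative.* Section 3 is devoted to the following result.

PROPOSITION 1. *If $\sqrt{14}\,\|c\|_2\le x<\|c\|_1$, then $f_c^{(4)}(x)>0$.*

The hypothesis forces $c$ to have at least 15 nonzero coordinates, so the derivative exists.

PROOF OF THEOREM 1. We may assume that all coordinates are nonnegative. If $a^2\prec b^2$, one can pass from $b^2$ to $a^2$ by permutations and finitely many steps that replace two entries by two closer ones with the same sum [10]. So it is enough to treat
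$$a=(\alpha,\beta,c),\qquad b=(\alpha',\beta',c),$$
with $\alpha,\beta,\alpha',\beta'$ as in Lemma 1. Strictness in the general case then follows from the last step.

Note that $\|b\|_1<\|a\|_1$. If $\|a\|_1\le t$, both sections have volume zero. Suppose that $\|a\|_1>t$. Then $a$ has at least 17 nonzero coordinates and $c$ has at least 15. Lemma 1 and (1) give
$$f_a(t)-f_b(t)=\int f_c^{(4)}(t-y)\,d\kappa(y).\tag{2}$$
By the Cauchy–Schwarz inequality,
$$\alpha+\beta+\sqrt{14}\,\|c\|_2\le\sqrt{1+1+14}\;\|a\|_2=4\le t.$$
So $t-y\ge\sqrt{14}\,\|c\|_2$ on the support of $\kappa$. By Proposition 1, the integrand in (2) is positive when $t-y<\|c\|_1$, and it is zero otherwise. The first case holds for all $y$ close to $\alpha+\beta$, since $t<\|a\|_1$. Hence $f_a(t)>f_b(t)$. □

**3. Proof of the main result.** We now prove Proposition 1. After scaling and discarding zero coordinates, we may assume that $c_j>0$ for all $j$, that $\sum c_j^2=1$ and that $\sqrt{14}\le x<\sum c_j$. We write $f=f_c$ and $M=M_c$.

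3.1. *Focus of the analysis.* By (1), $f^{(4)}(x)$ is the integral of $z^4e^{-xz}M(z)$ along a vertical line. Without the factor $z^4$, the integral is $f(x)$, which is positive. We look for a line $\Re z=\theta>0$ on which the integrand is so concentrated near $\theta$ that $z^4$ may be treated as the positive constant $\theta^4$.

The analysis involves the functions
$$L(u)=\frac{\psi'(u)}{\psi(u)}=\coth u-\frac1u,\qquad v(u)=u^2L'(u)=1-\frac{u^2}{\sinh^2u},$$
extended by continuity to $u=0$. Clearly $0\le v<1$. The next lemma is proved in Appendix A.1.

LEMMA 2. *For $u\ge0$,*
$$L'(u)\le\frac13,\qquad \sin^2u\le\frac{u^2}{1+u^2/3},\qquad L(u)^2\le v(u)\big(1-2L'(u)\big).$$

3.2. *Heuristic connection with the central limit theorem.* This subsection is not used in the proof. If all the $c_j$ are small, $f$ is close to a normal density with variance $1/3$. The fourth derivative of that density is positive beyond about 1.35, which makes Proposition 1 plausible. But the normal approximation fails far in the tail, and it also fails when a few weights dominate.

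On the line $\Re z=\theta$, on the other hand, the $j$th factor of $M$ behaves roughly like the transform of a gamma variable with shape parameter $v(c_j\theta)$. This parameter is less than 1, however large $c_j$ is. So no single factor can dominate once the sum of the shape parameters is large. The proof shows that this sum is always large.

3.3. *Choice of $\theta$.* We take
$$\theta=-\frac{f'(x)}{f(x)}\ge0,\qquad h(y)=\frac{e^{\theta y}f(y)}{M(\theta)},\qquad V=\sum_jv(c_j\theta).$$
The density $h$ is log-concave and $h'(x)=0$, so $x$ is a mode of $h$. (The saddle point would make $x$ the mean of $h$. Our choice cancels a linear term exactly.) The mean and the variance of $h$ are
$$\mu=\sum_jc_jL(c_j\theta),\qquad s^2=\sum_jc_j^2L'(c_j\theta).$$
In particular, $V=\theta^2s^2$.

LEMMA 3. *We have $V\ge x^2-3/2\ge25/2$. In particular, $\theta>0$.*

PROOF. Lemma 2 and the Cauchy–Schwarz inequality give
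$$\mu\le\sum_j\sqrt{v(c_j\theta)}\;c_j\sqrt{1-2L'(c_j\theta)}\le\sqrt V\sqrt{1-2s^2}.$$
A mode of a unimodal density exceeds the mean by at most $\sqrt3$ standard deviations. This is due to Johnson and Rogers [12], and it is the case $k=1$ of Lemma A.1 below. Using the Cauchy–Schwarz inequality once more,
$$x\le\sqrt V\sqrt{1-2s^2}+\sqrt{3/2}\,\sqrt{2s^2}\le\sqrt{V+3/2}.\qquad\square$$

3.4. *Behavior on the contour.* We parametrize the line by $z=\theta(1+i\eta)$ and put
$$\chi(\eta)=e^{-i\theta x\eta}\,\frac{M(\theta+i\theta\eta)}{M(\theta)}.$$

LEMMA 4. *For all real $\eta$, $|\chi(\eta)|\le(1+\eta^2)^{-V/2}$.*

PROOF. It is enough to bound each factor. Let $u>0$ and $v=v(u)$. By Lemma 2, $v\le u^2/3$, and therefore $\sin^2(u\eta)\le u^2\eta^2/(1+v\eta^2)$. Since $u^2/\sinh^2u=1-v$,
$$\left|\frac{\psi(u+iu\eta)}{\psi(u)}\right|^2=\frac1{1+\eta^2}\left(1+\frac{\sin^2(u\eta)}{\sinh^2u}\right)\le\frac1{1+\eta^2}\left(1+\frac{(1-v)\eta^2}{1+v\eta^2}\right)=\frac1{1+v\eta^2}.$$
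As $0\le v\le1$, the last expression is at most $(1+\eta^2)^{-v}$. Now take $u=c_j\theta$ and multiply over $j$. □

The dimension and the individual weights have now disappeared from the estimates. Only $V$ remains.

3.5. *The sign of the integral.* By (1), $f^{(4)}(x)$ is a positive multiple of the real number
$$J=\int_{\mathbb R}(1+i\eta)^4\chi(\eta)\,d\eta.$$
Fourier inversion for $h$, together with $h'(x)=0$, gives
$$\int\chi(\eta)\,d\eta=\frac{2\pi h(x)}\theta,\qquad\int\eta\,\chi(\eta)\,d\eta=0.\tag{3}$$

3.5.1. *The main term.* Let $H=h(x)=\max h$. The mass of $h$ outside $[\mu-r,\mu+r]$ is at least $1-2Hr$. Hence
$$s^2\ge\int_0^{1/(2H)}2r(1-2Hr)\,dr=\frac1{12H^2}.$$
Since $\theta s=\sqrt V$, it follows that
$$\int\chi(\eta)\,d\eta\ge\frac\pi{\sqrt{3V}}.\tag{4}$$

3.5.2. *The remainder.* For $k=0,1,2,3$, let
$$I_k=\int_{\mathbb R}\eta^{2k}(1+\eta^2)^{-V/2}\,d\eta=\frac{\Gamma(k+\frac12)\,\Gamma(\frac{V-1}2-k)}{\Gamma(V/2)}.$$
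These integrals are finite because $V>7$, and
$$\frac{I_1}{I_0}=\frac1{V-3},\qquad\frac{I_2}{I_1}=\frac3{V-5},\qquad\frac{I_3}{I_2}=\frac5{V-7}.$$
Log-convexity of $\Gamma$ gives $\Gamma(\frac{V-1}2)^2\le\Gamma(\frac V2-1)\Gamma(\frac V2)$, so that $I_0^2\le2\pi/(V-2)$. We also have
$$|(1+i\eta)^4-1-4i\eta|=\eta^2\sqrt{36+4\eta^2+\eta^4}.$$
From (3), Lemma 4 and the Cauchy–Schwarz inequality we obtain
$$\Big|J-\int\chi\Big|^2\le I_1(36I_1+4I_2+I_3)=I_1^2\left(36+\frac{12}{V-5}+\frac{15}{(V-5)(V-7)}\right).$$
For $V\ge25/2$, the last bracket is at most $36+8/5+4/11<38$. Thus
$$\Big|J-\int\chi\Big|^2\le\frac{76\pi}{(V-2)(V-3)^2}.\tag{5}$$

3.5.3. *Conclusion.* By (4) and (5), $J>0$ as soon as
$$\pi\Big(1-\frac2V\Big)(V-3)^2>228.$$
The left side increases with $V$ for $V>3$. At $V=25/2$ it equals $75.81\,\pi$, which exceeds 238. This proves Proposition 1, and with it Theorem 1. □

3.6. *Proof of the corollaries.* Every unit vector satisfies $d_n^2\prec a^2$, and $A(d_n,t)>0$ for $t<\sqrt n$. Theorem 1 therefore gives the inequality for sections in Corollary 1, with its equality case. The statement for slabs follows from
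$$S(a,t)=2^n-2\int_t^\infty A(a,r)\,dr.$$
Suppose next that $A(a,t)>0$ and $|a_i|\ne|a_j|$. Moving $a_i^2$ and $a_j^2$ slightly toward each other strictly increases $A(a,t)$, so $a$ is not a local maximum.

The first two inequalities of Corollary 2 follow from Theorem 1 in dimension $n+1$. The same theorem shows that $f_{d_n}(t)$ is strictly increasing in $n$ once $n>t^2$. By the local central limit theorem for bounded densities, its limit is $\sqrt{3/(2\pi)}\,e^{-3t^2/2}$. □

**4. Sharpness, related issues and conclusion.**

4.1. *The constant in Theorem 1.* The conclusion of Theorem 1 fails for every $t\in(1,\sqrt3)$, already in dimension 5. To see this, take
$$a=(\varepsilon/\sqrt2,\varepsilon/\sqrt2,c),\qquad b=(\varepsilon,0,c),$$
where $c\in\mathbb R^3$ has positive coordinates and $\varepsilon$ is small compared with $\min c_j$. For $y\ge\|c\|_1-2\min c_j$ we have $f_c(y)=C(\|c\|_1-y)_+^2$, with $C>0$. By Lemma 1,
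$$(f_a-f_b)(\|c\|_1+y)=-2C\kappa'(y)$$
as distributions on a neighborhood of the support of $\kappa$. So $\kappa'$ is a continuous function. Since $\kappa$ is nonzero and compactly supported, $\kappa'(y_0)>0$ at some point $y_0$. This point depends only on $\varepsilon$, and $|y_0|\le\sqrt2\,\varepsilon$.

As $1<t<\sqrt3$, for small $\varepsilon$ we can choose $c$ with $\|c\|_2^2=1-\varepsilon^2$, with $\|c\|_1=t-y_0$, and with coordinates bounded away from zero. Then $f_a(t)<f_b(t)$, although $a^2\prec b^2$.

4.2. *Small distances.* For each $n\ge2$ and all small $t>0$, no diagonal direction gives the largest section. Indeed, by the equality case of Ball's theorem [2] and continuity, $d_2$ is then the best of the $d_k$. Its value is $f_{d_2}(t)=(\sqrt2-t)/2$. But the unit vector $a=(\alpha,\beta,0,\dots,0)$ with $\alpha,\beta>0$ and $\alpha-\beta=t$ gives
$$f_a(t)=\frac1{2\alpha}=\frac1{t+\sqrt{2-t^2}}>\frac{\sqrt2-t}2.$$
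So an affirmative answer to Milman's question on maximal sections has to exclude some interval $(0,t_0)$. Corollary 1 shows that $t_0$ can be taken independent of the dimension.

4.3. *The other regular polytopes.* For the cube, $9\sigma_K=3\sqrt3>4$, so Theorem 2 is contained in Corollary 1. The simplex and the cross-polytope are treated in Appendix B.

In none of the three families can 9 be replaced by 1. At $t=\sigma_K$, the normalized volume $\sigma_KA_K(a,t)/\operatorname{vol}K$ has the following limits as $n\to\infty$.

| $K$ | $a$ toward a vertex | $a$ toward the center of a facet |
|---|---|---|
| cube | $(2\pi e)^{-1/2}\approx0.242$ | $12^{-1/2}\approx0.289$ |
| simplex | $e^{-2}\approx0.135$ | $1$ |
| cross-polytope | $2^{-1/2}e^{-\sqrt2}\approx0.172$ | $(2\pi e)^{-1/2}\approx0.242$ |

The two Gaussian entries come from the central limit theorem and log-concavity. In the other four cases, the parallel sections are homothetic and their volumes are explicit.

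4.4. *Concluding remarks.* The best constant in Theorem 1 lies in $[\sqrt3,4]$, and we do not know its value. Our estimate of the remainder uses absolute convergence, which needs $V$ to be fairly large. Reaching $\sqrt3$, if that is the truth, would presumably require a separate treatment of the largest weights.

## APPENDIX A

**A.1. Proof of Lemma 2.** By continuity we may assume that $u>0$. The Euler products for $\sinh$ and $\sin$ give $\psi(u)^2\le e^{u^2/3}$ and, for $u\le\pi$, $(\sin u/u)^2\le e^{-u^2/3}$.

The first bound yields $v(u)\le1-e^{-u^2/3}\le u^2/3$, that is, $L'(u)\le1/3$. The second yields the claim about $\sin^2u$ for $u\le\pi$. For $u>\pi$ that claim is trivial, as its right side exceeds 1.

For the third claim, put $q=L(u)/u$ and $w=\sqrt{1+u^2}$. We must show that $q^2\le L'(1-2L')$. From $\sinh^2u\ge u^2+u^4/3$ we get $L'\ge1/(2+w^2)$. The concave function $\ell(1-2\ell)$ attains its minimum over $[1/(2+w^2),1/3]$ at an endpoint. So it suffices to prove that
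$$q\le\min\Big(\frac13,\frac w{2+w^2}\Big).$$
The bound $q\le1/3$ follows from $L'\le1/3$ and $L(0)=0$. It settles the case $w\le2$, in which $w/(2+w^2)\ge1/3$.

For $w\ge2$ we use the identity $L'=1-L^2-2L/u$. Since $L'>0$, it gives $u^2q^2+2q\le1$. Hence
$$q\le\frac1{1+w}\le\frac w{2+w^2}.\qquad\square$$

**A.2. About sign changes of derivatives.** The following moment argument extends the inequality of [12].

LEMMA A.1. *Let $g$ be a compactly supported probability density of class $C^k$, with mean $\mu$ and variance $s^2$. Suppose that $(-1)^kPg^{(k)}\ge0$, where $P(y)=\prod_{i=1}^k(y-x_i)$ and $x_1\le\dots\le x_k$. Then*
$$x_k\le\mu+\sqrt{k(k+2)}\;s.$$

PROOF. We may assume that $\mu=0$. Let $e_1,e_2$ be the first two elementary symmetric functions of the $x_i$, with $e_2=0$ if $k=1$. Put
$$Q(y)=(y+e_1)^2P(y)=y^{k+2}+e_1y^{k+1}-(e_1^2-e_2)y^k+\cdots.$$
Integrating by parts $k$ times,
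$$0\le\int Q^{(k)}g=\frac{(k+2)!}2s^2-k!\,(e_1^2-e_2).$$
Equivalently, $e_1^2+\sum x_i^2\le(k+1)(k+2)s^2$. Since $x_k=e_1-\sum_{i<k}x_i$, we also have $x_k^2\le k\,(e_1^2+\sum_{i<k}x_i^2)$. Together these give $(1+1/k)x_k^2\le(k+1)(k+2)s^2$, which is the claim. □

## APPENDIX B: THE SIMPLEX AND THE CROSS-POLYTOPE

In this appendix we write $g_a(t)=A_K(a,t)/\operatorname{vol}K$. This is the density of $\langle a,X\rangle$. It is jointly continuous at every $(a,t)$ whose hyperplane contains no facet of $K$.

**B.1. The simplex.** Let $N=n+1$. Up to similarity, $K$ is $\Delta_N=\{x\in[0,\infty)^N:\sum x_j=1\}$. The hyperplanes at distance $t$ from its centroid are $\{\langle a,x\rangle=t\}$, where $\sum a_j=0$ and $\sum a_j^2=1$. Here $\sigma_K^2=1/(N(N+1))$. Put $\tau=5\sqrt3/(N+3)$. Then $\tau<9\sigma_K$, and $\tau$ exceeds the inradius $1/\sqrt{N(N-1)}$. In particular, $g_a(t)$ is continuous in $(a,t)$ for $t>\tau$.

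B.1.1. *Preliminary facts.* Let $Z$ be uniform on $\Delta_m$, let $b\in\mathbb R^m$ and put $Y_b=\langle b,Z\rangle$. Writing $Z$ as a vector of independent exponential variables divided by their sum, one finds
$$\mathbf EY_b=\frac1m\sum b_j,\qquad\operatorname{Var}Y_b\le\frac1{m^2}\sum b_j^2,\qquad\mathbf E(1-zY_b)^{-m}=\prod_j(1-b_jz)^{-1},\tag{6}$$
the last identity holding for small $z$. If the $b_j$ are distinct, then by Curry and Schoenberg [5] the density of $Y_b$ is the B-spline
$$G(y)=(m-1)\sum_j\frac{(b_j-y)_+^{m-2}}{\prod_{i\ne j}(b_j-b_i)}.$$

Suppose that $m\ge7$, so that $G$ is of class $C^4$. The derivative $G^{(m-2)}$ is a step function with $m-1$ steps, so it has at most $m-2$ sign changes. Each differentiation of a compactly supported function adds at least one sign change. Hence $G^{(4)}$ has exactly four.

Let $P$ be the monic quartic that vanishes at these sign changes. Then $PG^{(4)}$ has constant sign, and this sign is nonnegative because $\int PG^{(4)}=24$. Lemma A.1 now shows that the law $\nu_b$ of $Y_b$ satisfies
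$$\nu_b^{(4)}\ge0\quad\text{on }\big(\mathbf EY_b+\sqrt{24\operatorname{Var}Y_b},\ \infty\big).\tag{7}$$
By approximation, (7) holds for every $b$ in the sense of distributions.

B.1.2. *Moving three coordinates.* Fix $t\in[9\sigma_K,R_K)$ and let $a$ maximize $g_a(t)$. Then $g_a(t)>0$. Suppose that, after relabeling, $a_1\ge a_2>a_3$. For small $\delta>0$, the cubic $\prod_{j\le3}(y-a_j)-\delta$ has three real roots $a_1',a_2',a_3'$. They have the same sum and the same sum of squares as $a_1,a_2,a_3$. So $a'=(a_1',a_2',a_3',a_4,\dots,a_N)$ is again an admissible direction.

Let $b=(a_1,\dots,a_N,a_1',a_2',a_3')\in\mathbb R^{N+3}$. Then
$$\prod_j(1-a_j'z)^{-1}-\prod_j(1-a_jz)^{-1}=\delta z^3\prod_j(1-b_jz)^{-1}.$$
Expand this identity in powers of $z$ and use (6). For every polynomial $\varphi$ we get
$$\int\varphi\,(g_{a'}-g_a)=\frac\delta{N(N+1)(N+2)}\int\varphi'''\,d\nu_b.$$
All supports are compact, so $g_{a'}-g_a$ is a positive multiple of the distribution $-\nu_b'''$.

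The condition $9\sigma_K<R_K$ forces $N\ge10$, so (7) applies with $m=N+3$. We have $\sum b_j\le\sqrt3$ and $\sum b_j^2\le2$. By (6), the left endpoint of the interval in (7) is at most $(\sqrt3+\sqrt{48})/(N+3)=\tau$. Thus $g_{a'}-g_a$ is nonincreasing on $(\tau,\infty)$.

This function vanishes far to the right, and it is nonpositive at $t$ because $a$ is a maximizer. It therefore vanishes on $[t,\infty)$. Then $\nu_b'''=0$ on $(t,\infty)$, and since $\nu_b$ has compact support, $\nu_b((t,\infty))=0$. Hence $\max a_j\le t$. By continuity $g_a(t)=0$, which is a contradiction.

It follows that among any three coordinates of $a$, the two smaller ones are equal. So all coordinates except the largest are equal, which means that $a$ points to a vertex. By symmetry, every vertex gives the same value. □

**B.2. The cross-polytope.** Let $K=\{x:\|x\|_1\le1\}$. Then $R_K=1$ and $\sigma_K^2=2/((n+1)(n+2))$. The vector $d_1$ points to a vertex, and $g_{d_1}(t)=\frac n2(1-t)^{n-1}$. The condition $9\sigma_K\le t<1$ forces $n\ge12$, and hence
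$$(n-1)t\ge\frac{9\sqrt2\cdot11}{\sqrt{13\cdot14}}>10.$$
Let $1>a_1\ge\dots\ge a_n\ge0$. Put $y=1/a_1$ and $r=g_a(t)/g_{d_1}(t)$. We must show that $r<1$.

B.2.1. *A bound with a free parameter.* For $b\in(-1,1)^m$, summing over orthants gives
$$\operatorname{vol}_m\Big\{x:\sum_j(|x_j|-b_jx_j)\le u\Big\}=\frac{2^mu_+^m}{m!\prod_j(1-b_j^2)}.\tag{8}$$
Let $1\le\theta\le y$ with $\theta a_2<1$. Since $|x_1|\ge\theta a_1x_1$, every point of the section satisfies
$$\sum_{j\ge2}(|x_j|-\theta a_jx_j)\le1-\theta t.$$
Projection along the first axis multiplies the volume of the section by $a_1$. So (8) yields
$$r\le\frac{y}{\prod_{j\ge2}(1-\theta^2a_j^2)}\left(\frac{(1-\theta t)_+}{1-t}\right)^{n-1}\le\frac{y\,e^{-10(\theta-1)}}{\prod_{j\ge2}(1-\theta^2a_j^2)}.\tag{9}$$

B.2.2. *Choice of $\theta$.* There are four cases. In the first two, we bound the product in (9) from below by $1-\theta^2(1-a_1^2)$.

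- *The case $1<y^2\le3/2$.* With $\theta=y$ we get $r\le ye^{-10(y-1)}/(2-y^2)$. The right side equals 1 at $y=1$, and its logarithmic derivative on this range is at most $1-10+2\sqrt6<0$.

- *The case $3/2\le y^2\le2$.* With $\theta^2=3/2$ we get $r\le4\sqrt2\,e^{-10(\sqrt{3/2}-1)}<0.6$.

- *The case $2\le y^2\le8$.* Take $\theta=\sqrt3\,y/2$. Since $1-\frac34w\ge4^{-w}$ on $[0,1]$, the product is at least $4^{1-y^2}$. Hence
$$\log r\le\log y+(y^2-1)\log4-10\big(\tfrac{\sqrt3}2y-1\big).$$
The right side is convex in $y$. It is less than $-0.5$ at $y=\sqrt2$ and less than $-3$ at $y=\sqrt8$.

- *The case $y^2\ge8$.* Here we bound a cap instead of the section. As $1-4a_j^2\ge2^{-8a_j^2}$ for every $j$, formula (8) with $b=2a$ gives
$$P(\langle a,X\rangle\ge u)\le256\,(1-2u)_+^n.$$
The density $g_a$ is even and log-concave, so it is nonincreasing on $[0,\infty)$. Therefore $g_a(t)\le nP(\langle a,X\rangle\ge t-1/n)$. Since $t>2/n$,
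$$r\le512\,\frac{(1-2t+2/n)_+^{n-1}}{(1-t)^{n-1}}\le512\,e^{-(n-1)(t-2/n)}\le512\,e^{-8}<1.$$

This completes the proof of Theorem 2. □
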